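# An explicit Schur–Weyl model for every integrable highest weight module of $\widehat{\mathfrak{sl}}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsilevich and Vershik proved, by comparing dimensions, that the basic $\widehat{\mathfrak{sl}}_2$-module is isomorphic, as a graded $\mathfrak{sl}_2$-module, to a Schur–Weyl representation of the infinite symmetric group. They asked for the explicit form of the isomorphism. We construct one for every $n$ and every dominant integral weight $\Lambda$ of positive level. A closed formula attaches to each infinite tableau an $\mathfrak{sl}_n$-highest vector of $L(\Lambda)$, and we prove that these vectors form a basis of the space of highest vectors. Orthonormalizing them gives a distinguished unitary isomorphism that respects the filtration by fusion products. At level one it also diagonalizes the Haldane–Shastry Hamiltonian.

## 1. Introduction

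### Known results

Tsilevich and Vershik [TV1, Theorem 2], [TV2, Theorem 1] proved that there is a graded unitary $\mathfrak{sl}_2$-isomorphism between the basic $\widehat{\mathfrak{sl}}_2$-module and the *serpentine representation* of $\mathfrak S_\infty$. The latter is built from infinite two-row standard tableaux and is graded by the stable major index. Their isomorphism respects the filtration by fusion products and is otherwise chosen arbitrarily. In [TV2] they compute it through degree 4, where it is forced up to phases, and pose the problem of finding its explicit form. I know of no later solution.

For general $n$ and $\Lambda$, the following is known.

- The character of $L(\Lambda)$ is a sum over paths [DJKMO]. Graded $\mathfrak{sl}_n$-multiplicities are related to Kostka polynomials in [NY].
- $L(\Lambda)$ is a limit of fusion products [FL, V].
- There are weight bases indexed by paths [DJKMO]. At level one there are also standard monomial bases [KLMW], stable Chari–Loktev bases [RRV, R], and Yangian Gelfand–Tsetlin bases [U1]. See [U2] for $\widehat{\mathfrak{gl}}_n$ at higher level.

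Character formulas yield isomorphisms only by counting dimensions. The bases just listed are not bases of the $\mathfrak{sl}_n$-multiplicity spaces, which is where $\mathfrak S_\infty$ acts. Kashiwara's global bases do give bases of these spaces, but through a recursive construction.

### New results

- **Theorem A** gives a closed formula for a tableau basis of all the multiplicity spaces, for all $n$ and $\Lambda$.
- **Theorem B** gives a specific unitary isomorphism between $L(\Lambda)$ and a Schur–Weyl module, compatible with the fusion filtration. The case $n=2$, $\Lambda=\Lambda_0$ is the Tsilevich–Vershik theorem with the arbitrary choices removed.
- **Theorem C** shows that at level one this isomorphism matches a second tableau statistic, a quadratic major index, with the Haldane–Shastry Hamiltonian.

The spectrum of that Hamiltonian is known [HHTBP, BS, KKN], as is a labelling of the states of the finite spin chain by tableaux [GS]. The new point in Theorem C is that our basis is an eigenbasis.

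The linear isomorphism is in closed form. Its unitary version requires a finite Gram–Schmidt process in each degree.

Several ingredients have precedents. The "sites" below are a version of the highest lift of a path in [DJKMO]. The double antisymmetrization in Lemma 4 is of the kind used in the theory of pictures [JP, Z]; see also [T]. Products of determinants like our symbols occur in [SS, HLYZ]. The freeness argument follows the descent monomial method of [GaS].

## 2. Construction and statements

Fix $n\ge2$. Let $V=\mathbb C^n$ have orthonormal basis $e_1,\dots,e_n$. Let $\mathfrak g=\mathfrak{sl}_n$, and let $\mathfrak n$ be its strictly upper triangular subalgebra. Write
$$\Lambda=\Lambda_{k_1}+\dots+\Lambda_{k_\ell},\qquad n>k_1\ge\dots\ge k_\ell\ge0,$$
and put
$$m_j=\#\{s:k_s\equiv j \bmod n\}\quad(j\in\mathbb Z),\qquad \kappa_r=\#\{s:k_s\ge r\}\quad(1\le r\le n).$$
Throughout, $d\ge1$ is an integer, $N=nd$ and $N_s=N+k_s$. We write $V_\lambda$ for the irreducible unitary $\mathfrak g$-module of highest weight $\lambda$, with a fixed unit highest vector.

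### 2.1. Fock space

We recall the standard construction [KR]. A *monomial* is a semi-infinite wedge of vectors $e_rz^a$. Its factors are written in order of decreasing exponent $a$ and, for equal exponents, increasing $r$. Let $\Omega_d$ be the wedge of all $e_rz^a$ with $a<-d$. The monomials form an orthonormal basis of
$$F_k=\bigcup_d\ \textstyle\bigwedge^{nd+k}(z^{-d}V[z])\wedge\Omega_d .$$
The vacuum is $|k\rangle=e_1\wedge\dots\wedge e_k\wedge\Omega_0$. Its $j$-th factor has exponent $\lfloor (k-j)/n\rfloor$.

Let $\mathcal F=F_{k_1}\otimes\dots\otimes F_{k_\ell}$. Tensor products of monomials are again called monomials. The degree of a monomial is the sum of the differences between its exponents and the corresponding vacuum exponents.

Let $X(m)$ act as $Xz^{-m}$ by the Leibniz rule, where $X\in\mathfrak{gl}_n$ if $m\neq0$ and $X\in\mathfrak g$ if $m=0$. Then $X(m)^*=X^*(-m)$. The vector $|k_1\rangle\otimes\dots\otimes|k_\ell\rangle$ generates the $\widehat{\mathfrak g}$-module $L=L(\Lambda)$, with its contravariant form and homogeneous grading. The operators $b(m)=\mathrm{Id}(m)$ commute with all $X(m')$, $X\in\mathfrak g$, so $b(m)L=0$ for $m>0$.

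Let $P:\mathcal F\to L$ be the orthogonal projection.

Let $D_d\subset L$ be generated by the extremal vector of $\mathfrak g$-weight $\ell N\omega_1+\kappa$ under the operators $X(m)$ with $X\in\mathfrak g$, $m\ge0$. This is the Demazure module $D(\ell,\ell N\omega_1+\kappa)$. Let $P_d:\mathcal F\to D_d$ be the orthogonal projection.

By the main theorem of Venkatesh [V], due to [FL] when $\kappa=0$, the module $D_d$ is the fusion product of $V_\kappa$ and $N$ copies of $\mathrm{Sym}^\ell V$. We use only the consequence
$$\dim D_d=(\dim \mathrm{Sym}^\ell V)^N\dim V_\kappa. \tag{1}$$

### 2.2. Tableaux

Encode a semistandard tableau with at most $n$ rows by the numbers $t_{j,r}$ of letters $j$ in row $r$. A nonnegative integer matrix arises in this way exactly when
$$\sum_{i\le j}t_{i,r+1}\le\sum_{i<j}t_{i,r}\qquad(j\ge1,\ r<n). \tag{2}$$
Put
$$\varepsilon_j=\max_{1\le r\le n}\Big(\sum_{p\le r}t_{j+1,p}-\sum_{p<r}t_{j,p}\Big)\ \ge 0 . \tag{3}$$

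A **$\Lambda$-tableau** is a semistandard tableau $T$ with $n$ infinite rows such that every positive integer occurs exactly $\ell$ times and $t_{j,r}=m_{j-r}$ for all large $j$. Then $\varepsilon_j(T)=m_j$ for large $j$. Let $\mathcal T$ be the set of $\Lambda$-tableaux, and put
$$\deg T=\sum_{j\ge1}j\,(\varepsilon_j(T)-m_j),\qquad \mathcal T_d=\{T:\varepsilon_j(T)=m_j\text{ for all }j>N\}.$$

When $\ell=1$, we have $\varepsilon_j=0$ if $j$ is a descent and $\varepsilon_j=1$ otherwise. So for $n=2$ and $\Lambda=\Lambda_0$ these are the tableaux of [TV1], and $\deg T=\lim_d\,(d^2-\operatorname{maj}[T]_{2d})$ is the stable major index.

### 2.3. The formula

For $T\in\mathcal T$ put
$$A^0_j=\sum_s\Big\lfloor\frac{k_s-j}{n}\Big\rfloor,\qquad A_j=A^0_j+\sum_{i\ge j}(\varepsilon_i(T)-m_i).$$
Since $A_j^0-A_{j+1}^0=m_j$, we have $A_j-A_{j+1}=\varepsilon_j(T)$.

Assign to the $\ell$ cells containing $j$, from right to left, the **sites** $x=A_j+1,\dots,A_j+\ell$. For each $s\in\{1,\dots,\ell\}$, exactly one of these cells has site congruent to $s$ modulo $\ell$. Call it $c_{j,s}$ and write
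$$x(c_{j,s})=s+\ell a_{j,s}.$$
The sequence $(a_{j,s})_s$ is the unique weakly decreasing integer sequence with sum $A_j$ whose terms differ by at most one. Hence $a_{j,s}$ is weakly decreasing in $j$, and
$$A_j=A_j^0\iff a_{j,s}=\lfloor(k_s-j)/n\rfloor\text{ for all }s. \tag{4}$$

For $T\in\mathcal T_d$, let $T^{(d)}$ consist of the cells with $x>-d\ell$. Section 3 shows that it is a finite tableau, formed by the $c_{j,s}$ with $j\le N_s$. It also shows that the shape of $T^{(d)}$, regarded as a $\mathfrak g$-weight $\lambda(T)$, does not depend on $d$.

Let $\mathrm{Col}$ and $\mathrm{Site}$ be the groups of permutations of the cells of $T^{(d)}$ that preserve columns and sites, respectively. Let $G=\mathrm{Col}\cap\mathrm{Site}$. Define
$$\boxed{\ \theta_T=\frac1{|G|}\sum_{\pi\in\mathrm{Col}}\operatorname{sgn}\pi\ \bigotimes_{s=1}^{\ell}\Big(\bigwedge_{j=1}^{N_s}e_{\operatorname{row}(\pi c_{j,s})}\,z^{a_{j,s}}\ \wedge\ \Omega_d\Big).\ } \tag{5}$$

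**Theorem A.** *The vector $\theta_T$ does not depend on $d$. It is a $\mathfrak g$-highest vector of weight $\lambda(T)$ and degree $\deg T$. Moreover:*

1. *The vectors $P\theta_T$, $T\in\mathcal T$, form a basis of the space $L^{\mathfrak n}$ of $\mathfrak g$-highest vectors of $L(\Lambda)$.*
2. *The vectors $P_d\theta_T$, $T\in\mathcal T_d$, form a basis of $D_d^{\mathfrak n}$, and $P_d\theta_T=0$ for $T\notin\mathcal T_d$.*

### 2.4. The Schur–Weyl module

Form the orthogonal direct sums
$$\mathcal X=\bigoplus_{T\in\mathcal T}V_{\lambda(T)},\qquad \mathcal X_d=\bigoplus_{T\in\mathcal T_d}V_{\lambda(T)},$$
graded by $\deg T$. Let $v_T$ be the unit highest vector of the summand $T$.

The semistandard tableaux of shape $\alpha$ and content $(\ell^J)$ index the orthonormal Gelfand–Tsetlin basis of a weight space in the irreducible $U(J)$-module of highest weight $\alpha$. The subgroup $\mathfrak S_J\subset U(J)$ acts on this weight space. For $\ell=1$ the action is Young's orthogonal form.

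Let $\mathfrak S_J$ act on $\mathcal X$ in this way through the subtableau of letters $\le J$. Gelfand–Tsetlin bases are compatible with restriction, so we obtain a unitary action of $\mathfrak S_\infty$ commuting with $\mathfrak g$. We show in Section 3 that
$$\mathcal X_d\cong(\mathrm{Sym}^\ell V)^{\otimes N}\otimes V_\kappa\quad\text{as a }\mathfrak g\times\mathfrak S_N\text{-module}. \tag{6}$$
Thus $\mathcal X$ is an inductive limit along Schur–Weyl embeddings. For $n=2$ and $\Lambda=\Lambda_0$ it is the serpentine representation.

Write $T'\prec T$ if $\varepsilon_j(T')>\varepsilon_j(T)$ at the largest $j$ where these numbers differ. If they never differ, use the lexicographic order on $(t_{1,1},\dots,t_{1,n},t_{2,1},\dots)$. For each degree and weight, apply the Gram–Schmidt process to the finitely many vectors $P\theta_T$ in increasing order. Call the resulting unit vectors $u_T$.

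**Theorem B.** *The assignment $v_T\mapsto u_T$ defines a graded unitary $\mathfrak g$-isomorphism $U:\mathcal X\to L(\Lambda)$, and $U(\mathcal X_d)=D_d$ for all $d$. It is the only graded unitary $\mathfrak g$-isomorphism such that $\langle Uv_T,\theta_T\rangle>0$ and $\langle Uv_T,\theta_{T'}\rangle=0$ for all $T'\prec T$.*

In particular, $L(\Lambda)$ carries a distinguished unitary action of $\mathfrak S_\infty$ commuting with $\mathfrak g$, in which $\mathfrak S_N$ preserves $D_d$.

Now let $\ell=1$ and $\Lambda=\Lambda_k$. With matrix units $E_{pq}$, put
$$H=\sum_{m>0}m\sum_{p,q}E_{pq}(-m)E_{qp}(m).$$
This operator preserves $L$, because $b(m)L=0$ for $m>0$. Let $Q$ multiply a monomial with exponents $a_j$ by $\frac n2\sum_j(a_j+\frac12-\frac kn)^2$, with the vacuum value subtracted term by term.

**Theorem C.** *At level one,*
$$(H-PQP)\,u_T=\sum_{j\ge1}j^2(\varepsilon_j(T)-m_j)\ u_T .$$
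*For $n=2$ we have $PQP=0$. In particular, in the setting of* [TV1],
$$Hu_T=\lim_{d\to\infty}\Big(\sum_{j<2d,\ j\text{ odd}}j^2-\sum_{j<2d,\ j\in\operatorname{des}T}j^2\Big)u_T .$$

## 3. Combinatorics of sites

Let $\mu=(\ell^N,\kappa_1,\dots,\kappa_n)$, so that $\mu_j=\#\{s:j\le N_s\}$. For $T\in\mathcal T_d$ put $y(c)=x(c)+d\ell$. Define $\nu=\nu(T)$ by $\nu_j=A_j+d\ell$ for $j\le N$ and $\nu_j=0$ for $j>N$.

**Lemma 1.**

(a) *For $T\in\mathcal T$, the last nonzero difference $\varepsilon_j(T)-m_j$, if there is one, is positive.*

(b) *The map $T\mapsto T^{(d)}$ is a bijection from $\mathcal T_d$ onto the semistandard tableaux with at most $n$ rows, content $\mu$, and $\varepsilon_j=0$ for $j>N$. The cells of $T^{(d)}$ are the $c_{j,s}$ with $j\le N_s$.*

(c) *We have $\nu_j-\nu_{j+1}=\varepsilon_j(T^{(d)})$ for all $j$. The $p$-th cell from the right containing $j$ in $T^{(d)}$ has $y=\nu_j+p$.*

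*Proof.* Suppose that $\varepsilon_i=m_i$ for $i>j$, and that $t_{i,r}=m_{i-r}$ whenever $i-r>j$. Both statements hold for large $j$.

The letter $j+n$ occurs $\ell$ times, so $t_{j+n,n}=m_j$. For $1\le r<n$, the term with index $r+1$ in the maximum defining $\varepsilon_{j+r}$ equals $m_{j+r}+t_{j+r+1,r+1}-t_{j+r,r}$. Therefore
$$\varepsilon_j\ge t_{j+1,1}\ge t_{j+2,2}\ge\dots\ge t_{j+n,n}=m_j .$$
If $\varepsilon_j=m_j$, all these inequalities are equalities, and the hypotheses hold for $j-1$. Downward induction proves (a).

For $T\in\mathcal T_d$, the induction also gives $\varepsilon_N\ge m_N$. It gives $t_{i,r}\ge m_{i-r}$ for $i-r\ge N$, with equality for $i-r>N$.

Put $\gamma_{i,r}=m_{i-r}$ if $i-r\ge N$, and $\gamma_{i,r}=0$ otherwise. Then $t-\gamma\ge0$ and $\sum_r\gamma_{j,r}=\ell-\mu_j$. Since $\gamma_{i+1,r+1}=\gamma_{i,r}$ and $\gamma_{1,r}=0$, adding $\gamma$ to a matrix does not affect (2). It raises $\varepsilon_j$ by $\gamma_{j+1,1}$, which is $m_j$ for $j\ge N$ and $0$ otherwise. So $t\mapsto t-\gamma$ is a bijection between the two sets in (b).

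We check that $t-\gamma$ is the matrix of $T^{(d)}$. For $j\le N$ we have $A_j\ge A_N\ge A_N^0=-d\ell$, so all cells containing $j$ are retained. For $j>N$, (4) shows that $c_{j,s}$ is retained exactly when $j\le N_s$, and then $y(c_{j,s})=s$. The deleted cells containing $j$ are the $\ell-\mu_j$ rightmost ones. They lie in the highest rows, so they are the cells counted by $\gamma$.

Part (c) follows from this description, from $A_j-A_{j+1}=\varepsilon_j(T)$, and from $\nu_N=\varepsilon_N(T)-m_N$. ∎

The condition that $\varepsilon_j=0$ for $j>N$ says that the letters greater than $N$ form a Littlewood–Richardson tableau of content $\kappa$. Hence (6) follows from $(GL_n,GL_N)$ duality and the Littlewood–Richardson rule.

From now on, $t$ denotes the matrix of $T^{(d)}$, and $T(c)$ denotes the letter in the cell $c$.

**Lemma 2.** *Let $c,c'$ be cells of $T^{(d)}$.*

(a) *If $T(c')>T(c)$ and $\operatorname{row}(c')\le\operatorname{row}(c)$, then $y(c')<y(c)$. Thus sites strictly decrease along rows, and among cells with the same site the row index strictly increases with the letter.*

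(b) *The function $B(j,r)=\nu_j+\sum_{p\le r}t_{j,p}+\sum_{i<j}t_{i,r}$ is weakly decreasing in both arguments, and*
$$y(c)+\operatorname{col}(c)-1=B(T(c),\operatorname{row}(c)).$$

*Proof.* Put $Y(j,r)=\nu_j+\sum_{p\le r}t_{j,p}$. The cells of row $r$ containing $j$ have, from left to right, the values $y=Y(j,r),\dots,Y(j,r-1)+1$. The first of them is in column $1+\sum_{i<j}t_{i,r}$. This gives the identity in (b).

By (3) and Lemma 1(c), $Y(j+1,r)\le Y(j,r-1)\le Y(j,r)$. This proves (a). It also gives
$$B(j,r)-B(j+1,r)=Y(j,r-1)-Y(j+1,r)\ge0.$$
Finally, the inequality $B(j,r)\ge B(j,r+1)$ is (2). ∎

**Lemma 3.** *The weight $\lambda(T)$ and the vector $\theta_T$ do not depend on $d$. The vector $\theta_T$ is killed by $\mathfrak n$, and has weight $\lambda(T)$ and degree $\deg T$.*

*Proof.* Pass from $T^{(d+1)}$ to $T^{(d)}$ by deleting the $\ell$ smallest sites in increasing order. The $s$-th of them consists of the $n$ cells $c_{j,s}$ with $N_s<j\le N_s+n$. By Lemma 2(a), when its turn comes these cells are the last cells of rows $1,\dots,n$, in order of their letters.

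A term of (5) vanishes unless $\pi$ sends these $n$ cells to distinct rows. Group the rows into blocks of equal length. A column through the last cell of a row ends at the bottom of that row's block. By induction from the top block, $\pi$ must permute the last cells of each block among themselves.

The sign of this permutation cancels the sign of reordering the wedge. So the sum reduces to the sum for the smaller tableau, multiplied by the product of the factorials of the block sizes. The order of $G$ drops by the same factor. The shape loses one full column, so its $\mathfrak g$-weight is unchanged.

Formula (5) is the image, under a $\mathfrak g$-equivariant map, of the tensor product over the columns of the vectors $e_1\wedge\dots\wedge e_h$, where $h$ is the column height. This gives the claims about $\mathfrak n$ and the weight. The degree is $\sum_j(A_j-A_j^0)=\deg T$. ∎

## 4. Symbols and leading monomials

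Fix $d$. Let
$$W=\bigotimes_s\Big(\textstyle\bigwedge^{N_s}(z^{-d}V[z])\wedge\Omega_d\Big)\subset\mathcal F .$$
Multiplying by $z^d$, we identify $W$ with $\bigotimes_s\bigwedge^{N_s}V[z]$.

For $m\ge0$ the operator $X(m)$ preserves $W$. The compression $\bar X(-m)$ of $X(-m)$ to $W$ is the natural action of $Xz^m$ on these finite wedges. Indeed, raising a factor of $\Omega_d$ gives a vector orthogonal to $W$.

Introduce variables $z_1,\dots,z_N$ and $\phi_{j,r}$, where $1\le j\le N+n$ and $1\le r\le n$. **Set $z_j=0$ for $j>N$.** Define linear maps $\xi_j(e_rz^a)=z_j^a\phi_{j,r}$, with $0^0=1$. The *symbol* map on $W$ is
$$\sigma\Big(\bigotimes_s f_{s,1}\wedge\dots\wedge f_{s,N_s}\Big)=\prod_s\det\big(\xi_j(f_{s,i})\big)_{j,i\le N_s}.$$

Let $R=\sigma(W)$. Its elements are homogeneous of degree $\mu_j$ in $\phi_j=(\phi_{j,1},\dots,\phi_{j,n})$. The matrix $E_{pq}z^m$ acts on symbols by
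$$\sum_jz_j^m\,\phi_{j,p}\,\partial/\partial\phi_{j,q}. \tag{7}$$
In particular, for $m>0$ the operator $\bar b(-m)$ acts as multiplication by $\ell(z_1^m+\dots+z_N^m)$. So $R$ is a module over $S=\mathbb C[z_1,\dots,z_N]^{\mathfrak S_N}$.

Order monomials lexicographically, with
$$z_1>\dots>z_N>\phi_{1,1}>\dots>\phi_{1,n}>\phi_{2,1}>\cdots .$$
For exponent vectors with equal sums, write $\alpha\trianglelefteq\beta$ if every partial sum of $\alpha$ is at most the corresponding partial sum of $\beta$. This relation is compatible with addition and implies $z^\alpha\le z^\beta$.

Consider the determinant of one wedge monomial, with shifted exponents $a_1\ge\dots\ge a_{N_s}\ge0$. Laplace expansion gives the following fact.

> **(D)** If more than $N$ exponents are positive, the determinant is zero. Otherwise all its $z$-exponents are $\trianglelefteq(a_1,\dots,a_N)$. The coefficient of $z_1^{a_1}\cdots z_N^{a_N}$ is then a nonzero product of minors of $\phi$, one for each block of equal $a_j$.

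**Lemma 4.** *For $T\in\mathcal T_d$, the leading term of $\sigma(\theta_T)$ is $z^{\nu}\phi^t$, and all its $z$-exponents are $\trianglelefteq\nu$.*

*Proof.* By (D), all $z$-exponents are $\trianglelefteq\nu$, and the coefficient of $z^\nu$ is
$$\frac1{|G|}\sum_{\pi\in\mathrm{Col},\ \rho\in\mathrm{Site}}\operatorname{sgn}\pi\operatorname{sgn}\rho\ \prod_c\phi_{T(\rho c),\operatorname{row}(\pi c)} .$$
It suffices to show that each monomial in this sum is $\le\phi^t$, with equality exactly when $\pi=\rho\in G$.

Call $(T(\rho c),\operatorname{row}(\pi c))$ the *label* of $c$, and call $(T(c),\operatorname{row}(c))$ its *home label*. A cell has its home label exactly when both $\pi$ and $\rho$ fix it. Replacing $(\pi,\rho)$ by $(\pi\eta,\rho\eta)$ with $\eta\in G$ does not change the term.

We go through the pairs $(j,r)$ in lexicographic order. Assume that every cell whose home label precedes $(j,r)$ has its home label. Put
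$$h=t_{j,r},\qquad i_0=\sum_{i<j}t_{i,r},\qquad y_0=\nu_j+\sum_{p<r}t_{j,p}.$$
Let $c$ have label $(j,r)$. Its home label cannot precede $(j,r)$, so $T(c)\ge j$. The home labels of $\pi c$ and $\rho c$ cannot precede $(j,r)$ either, since such a cell would be fixed and hence equal to $c$.

The cell $\pi c$ lies in row $r$, so $\operatorname{col}(c)=\operatorname{col}(\pi c)>i_0$. The cell $\rho c$ contains $j$, so $\operatorname{row}(\rho c)\ge r$ and $y(c)=y(\rho c)>y_0$. By Lemma 2(a), $\operatorname{row}(c)\ge\operatorname{row}(\rho c)\ge r$. Lemma 2(b) now gives
$$(\operatorname{col}(c)-i_0)+(y(c)-y_0)\le B(j,r)+1-i_0-y_0=h+1 .$$

Suppose that $q$ cells have label $(j,r)$. They lie in distinct columns and have distinct sites. Summing the last inequality over them gives $q(q+1)\le q(h+1)$, so $q\le h$.

If $q<h$, the monomial is smaller than $\phi^t$ and we stop. If $q=h$, the pairs $(\operatorname{col}-i_0,\ y-y_0)$ of these cells must be $(1,h),(2,h-1),\dots,(h,1)$. These are also the pairs of the cells with home label $(j,r)$. Disjoint transpositions in $G$ therefore give the latter cells their home labels without moving any earlier cell, and the induction continues.

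If the process never stops, the monomial is $\phi^t$ and the original pair satisfies $\pi=\rho\in G$. ∎

**Lemma 5.** *Let $f\ne0$ be a polynomial in $x_1,y_1,\dots,x_q,y_q$ that is homogeneous in each pair $(x_i,y_i)$. Put $E=\sum_i x_i\,\partial/\partial y_i$ and $o(f)=\max\{p:E^pf\ne0\}$. If $x^ay^b$ is the monomial of $f$ with lexicographically largest $a$, then*
$$o(f)\ge\sum_{i\le r}b_i-\sum_{i<r}a_i\qquad(1\le r\le q).$$

*Proof.* We have $o(f)=\deg_\tau f(x,y+\tau x)$, so $o$ is additive on products. Write $f=y_1^{b_1}g$. Then $o(f)=b_1+o(g)$, which settles the case $r=1$.

The polynomial $g$ has degree $a_1$ in $(x_1,y_1)$. Let $f'$ be its value at $(x_1,y_1)=(1,0)$. The leading monomial of $f'$ is $\prod_{i\ge2}x_i^{a_i}y_i^{b_i}$. Also $e^{\tau E}f'$ is the value of $e^{\tau E}g$ at $(x_1,y_1)=(1,-\tau)$. Hence $o(f')\le o(g)+a_1$. So $o(f)\ge b_1-a_1+o(f')$, and induction on $q$ finishes the proof. ∎

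**Lemma 6.** *The leading monomial of any nonzero $F\in R^{\mathfrak n}$ is $z^{\nu(T)+\beta}\phi^{t}$, where $T\in\mathcal T_d$, $t$ is the matrix of $T^{(d)}$, and $\beta$ is a partition with at most $N$ parts.*

*Proof.* Let $z^\alpha\phi^u$ be the leading monomial, and put $\alpha_j=0$ for $j>N$. Let $f(\phi)$ be the coefficient of $z^\alpha$. Put $E_j=\sum_r\phi_{j,r}\,\partial/\partial\phi_{j+1,r}$. We claim that
$$\alpha_j\ge\alpha_{j+1},\qquad E_j^{\,\alpha_j-\alpha_{j+1}+1}f=0. \tag{8}$$

Substitute $\phi_{j+1}\mapsto\phi_{j+1}+\tau\phi_j$ in a product of determinants. In each determinant containing row $j+1$, subtract $\tau$ times row $j$ from row $j+1$. The net change of that row is $\tau(z_j-z_{j+1})$ times a row of polynomials in $z$ and $\phi$. Hence
$$E_j^pF\in(z_j-z_{j+1})^p\,\mathbb C[z,\phi]\qquad(p\ge1). \tag{9}$$
For $j\ge N$ we have $z_{j+1}=0$, and (8) follows at once.

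For $j<N$, exchanging $(z_j,\phi_j)$ with $(z_{j+1},\phi_{j+1})$ multiplies $F$ by $(-1)^\ell$. Let $F'$ be the part of $F$ that has degree $\alpha_i$ in $z_i$ for $i\neq j,j+1$ and total degree $\alpha_j+\alpha_{j+1}$ in $z_j,z_{j+1}$. By maximality of $\alpha$ and by symmetry, the exponents of both $z_j$ and $z_{j+1}$ in $F'$ are at most $\alpha_j$. So
$$F'=(z_jz_{j+1})^{\alpha_{j+1}}F'',$$
where $F''$ has degree $\alpha_j-\alpha_{j+1}\ge0$ in $z_j,z_{j+1}$. Property (9) passes to $F'$ and then to $F''$. It forces $E_j^pF''=0$ for $p>\alpha_j-\alpha_{j+1}$. This proves (8).

We now apply Lemma 5 twice. Each time we use the component of $f$ that agrees with $\phi^u$ in the degree of each chosen pair and in the exponents of all other variables.

- Take the pairs $(\phi_{j,i},\phi_{j+1,i})_i$. Then (8) gives $\varepsilon_j(u)\le\alpha_j-\alpha_{j+1}$.
- Take the pairs $(\phi_{i,r},\phi_{i,r+1})_i$. Then $\mathfrak n f=0$ gives the inequalities (2) for $u$.

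So $u$ is the matrix of a semistandard tableau of content $\mu$ with $\varepsilon_j=0$ for $j>N$. By Lemma 1, this tableau is $T^{(d)}$ for some $T\in\mathcal T_d$, and $\alpha-\nu(T)$ is a partition. ∎

**Proposition 7.** *The $S$-module $R^{\mathfrak n}$ is free with basis $\sigma(\theta_T)$, $T\in\mathcal T_d$.*

*Let $S_+\subset S$ be the ideal of polynomials without constant term. If all $z$-exponents of $F\in R^{\mathfrak n}$ are $\triangleleft\,\alpha$, then modulo $S_+R$ the element $F$ is a linear combination of the $\sigma(\theta_T)$ with $\nu(T)\triangleleft\alpha$.*

*Proof.* Let $s_\beta\in S$ denote the Schur polynomials. By Lemma 4, $s_\beta\,\sigma(\theta_T)$ has leading monomial $z^{\nu(T)+\beta}\phi^t$. These monomials are distinct. By Lemma 6 they include every leading monomial of $R^{\mathfrak n}$. Successive subtraction of leading terms therefore shows that the products $s_\beta\,\sigma(\theta_T)$ form a basis of $R^{\mathfrak n}$.

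All $z$-exponents of such a product are $\trianglelefteq$ its leading one. So the subtraction process preserves the condition that all exponents are $\triangleleft\,\alpha$. The terms with $\beta\neq0$ lie in $S_+R$. ∎

## 5. Proofs of Theorems A and B

**Step 1: extremal vectors.** The affine Weyl group acts on monomials, up to sign, by affine permutations of the vectors $e_rz^a$. Let $w$ be the translation
$$e_1z^a\mapsto e_1z^{a+n-1},\qquad e_rz^a\mapsto e_rz^{a-1}\quad(r>1).$$
Applying $w^d$ to the vacuum gives a monomial $\zeta_d\in L$. It is the extremal vector of $\mathfrak g$-weight $\ell N\omega_1+\kappa$ that generates $D_d$.

The vacuum is the only monomial of its weight and degree. By Weyl group invariance, the same is true of $\zeta_d$.

Clearly $\zeta_d\in W$. In each of its wedges, the factors with exponent greater than $-d$ are among $e_1z^{1-d},\dots,e_1z^{N-d}$. So $\sigma(\zeta_d)\ne0$ by (D).

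Since $w$ is a translation, the length of $w^d$ is $d$ times the length of $w$. Since $w$ has infinite order, a reduced word for it contains every simple reflection. Thus the sequence $w^d$ is increasing and cofinal in the Bruhat order. Consequently the modules $D_d$ increase with $d$ and exhaust $L$.

**Step 2: the kernel of $P_d$.** The power sums generate the ideal $S_+$, so
$$I:=\sigma^{-1}(S_+R)=\ker\sigma+\sum_{m>0}\bar b(-m)W .$$
By (7), $I$ is stable under all $\bar X(-m)$ with $m\ge0$. Its orthogonal complement $I^\perp$ in $W$ is therefore stable under all $X(m)$ with $m\ge0$.

The space $\ker\sigma$ is graded by weight and degree, so Step 1 gives $\zeta_d\perp\ker\sigma$. Also $b(m)\zeta_d=0$ for $m>0$. Hence $\zeta_d\in I^\perp$, and so $D_d\subset I^\perp$.

Taking $\mathfrak n$-invariants is exact on direct sums of finite-dimensional $\mathfrak g$-modules. Therefore
$$(W/I)^{\mathfrak n}\cong(R/S_+R)^{\mathfrak n}=R^{\mathfrak n}/S_+R^{\mathfrak n}.$$
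By Proposition 7, the classes of the $\theta_T$, $T\in\mathcal T_d$, form a basis of this space. By (6) and (1),
$$\dim I^\perp=\dim W/I=\sum_{T\in\mathcal T_d}\dim V_{\lambda(T)}=\dim D_d .$$
Hence $D_d=I^\perp$, and $P_d$ induces a graded $\mathfrak g$-isomorphism $W/I\to D_d$. So the $P_d\theta_T$, $T\in\mathcal T_d$, form a basis of $D_d^{\mathfrak n}$.

**Step 3: vanishing.** Let $T\notin\mathcal T_d$. All monomials of $\theta_T$ have the same exponents $a_{j,s}$, so $\theta_T$ is either orthogonal to $W$ or contained in $W$. In the first case $P_d\theta_T=0$.

In the second case, $a_{j,s}$ has its vacuum value for $j>N_s$, and $a_{j,s}\ge-d$ for $j\le N_s$. Since $T\notin\mathcal T_d$, some $j>N$ has $A_j\ne A_j^0$. By (4), $a_{j,s}>-d$ for some $s$ with $N<j\le N_s$. The $s$-th wedge then has more than $N$ exponents greater than $-d$. By (D), $\sigma(\theta_T)=0$. Thus $\theta_T\in I$ and $P_d\theta_T=0$. This proves Theorem A(2).

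**Step 4: the limit.** Fix a degree $e$. For all large $d$, the module $D_d$ contains the degree $e$ part of $L$, so $P=P_d$ in degree $e$. Theorem A(2) then shows that $P\theta_T\ne0$ for every $T$ of degree $e$. By Step 3, all these tableaux lie in a single $\mathcal T_d$. By Step 2, their vectors $P\theta_T$ form a basis of $L^{\mathfrak n}$ in degree $e$. Together with Lemma 3, this proves Theorem A. ∎

**Proof of Theorem B.** The $u_T$ form an orthonormal basis of $L^{\mathfrak n}$ with the correct weights and degrees. So $U$ is a graded unitary $\mathfrak g$-isomorphism. The uniqueness statement is the uniqueness of the Gram–Schmidt process.

By Lemma 1(a), every tableau outside $\mathcal T_d$ precedes every tableau in $\mathcal T_d$. So for $T\notin\mathcal T_d$, the vector $u_T$ is a combination of vectors $P\theta_{T'}$ with $T'\notin\mathcal T_d$. By Theorem A(2) it is orthogonal to $D_d$, and so is the $\mathfrak g$-module it generates. Hence $D_d\subset U(\mathcal X_d)$. The dimensions agree by (1) and (6). ∎

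## 6. Proof of Theorem C

Let $\ell=1$ and $M=N+k$. We use the standard fact that $F_k$ is the tensor product of $L(\Lambda_k)$ and the Fock module of the operators $b(m)$ [KR]. Thus
$$L^\perp=\sum_{m>0}b(-m)F_k.$$
Fix a degree $e$. Take $d$ so large that $W$ contains all of $F_k$ in degrees $\le e$, and all tableaux of degree $\le e$ lie in $\mathcal T_{d-1}$. We work in these degrees, where $P=P_d$.

Regard $W$ as the space of antisymmetric $V^{\otimes M}$-valued polynomials in variables $w_1,\dots,w_M$. Let $K_{ij}$ exchange $w_i$ and $w_j$, and let $\delta_i=w_i\,\partial/\partial w_i$. Let $\bar w_i$ divide by $w_i$ and discard negative powers. Then $b(-m)=\sum_i w_i^m$ and $b(m)=\sum_i\bar w_i^m$. Put $\mathcal C=\sum_{i<j}\mathcal C_{ij}$, where
$$\mathcal C_{ij}=\sum_{m>0}\Big[m(w_i^m\bar w_j^m+w_j^m\bar w_i^m)(1-K_{ij})+(w_i^m\bar w_j^m-w_j^m\bar w_i^m)(\delta_i-\delta_j)\Big].$$
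The operator $\mathcal C$ preserves $W$ and the degree, and it commutes with $\mathfrak g$.

**Triangularity.** For $0\le c\le a+b$, the coefficient of $w_i^cw_j^{a+b-c}$ in $\mathcal C_{ij}(w_i^aw_j^b)$ is
$$|c-a|-|c-b|+(a-b)\operatorname{sgn}(c-a).$$
So for $a\ge b$,
$$\mathcal C_{ij}(w_i^aw_j^b)=-(a-b)w_i^aw_j^b-2\sum_{b<c<a}(c-b)\,w_i^cw_j^{a+b-c}. \tag{10}$$
The case $a<b$ follows because $\mathcal C_{ij}$ commutes with $K_{ij}$.

The exponents of $\theta_T$ are $\nu_1,\dots,\nu_M$, with consecutive differences $\varepsilon_j(T)$. Hence
$$\mathcal C\theta_T=c_T\theta_T+f,\qquad c_T=-\sum_{i<j\le M}(\nu_i-\nu_j)=-\sum_{j<M}j(M-j)\,\varepsilon_j(T).$$
Here $f\in W^{\mathfrak n}$, and all $z$-exponents of $\sigma(f)$ are $\triangleleft\,\nu(T)$. By Proposition 7 and Step 2 of Section 5, $Pf$ is a combination of vectors $P\theta_{T'}$ with $\nu(T')\triangleleft\nu(T)$. At the last index where two such exponent vectors differ, $\nu(T')$ is the larger. So $T'\prec T$.

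**Passage to $L$.** Summing (10) gives
$$\mathcal C_{ij}=\frac{2w_iw_j}{(w_i-w_j)^2}(1-K_{ij})-\frac{w_i+w_j}{w_i-w_j}(\delta_i-\delta_j).$$
For $p=\sum_iw_i^m$ it follows that $\mathcal C(pg)=p\,\mathcal Cg+(\mathcal Cp)g$, where $\mathcal Cp$ is symmetric and homogeneous of degree $m$. So $\mathcal C$ preserves $L^\perp$, that is, $P\mathcal C=P\mathcal CP$. Therefore $P\mathcal CP$ is triangular in the basis $P\theta_T$, with diagonal entries $c_T$.

**Identification of the operator.** Put
$$Q_0=\sum_i\sum_{m>0}m\,w_i^m\bar w_i^m=\tfrac12\sum_i\delta_i(\delta_i+1).$$
On antisymmetric polynomials, exchanging the $i$-th and $j$-th copies of $V$ equals $-K_{ij}$. The three parts of $\mathcal C$, with sums over $m>0$ and $i\ne j$ on the left, are therefore
$$\sum m\,w_i^m\bar w_j^m=\sum_m m\,b(-m)b(m)-Q_0,$$
$$-\sum m\,w_i^m\bar w_j^mK_{ij}=H-nQ_0,$$
$$\sum w_i^m\bar w_j^m(\delta_i-\delta_j)=\sum_m\Big[\Big(\sum_iw_i^m\delta_i\Big)b(m)-b(-m)\sum_j\bar w_j^m\delta_j\Big]+Q_0 .$$
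Since $b(m)P=0$ and $Pb(-m)=0$, we obtain $P\mathcal CP=P(H-nQ_0)P$.

The shifted exponents are $a_j+d$, and $d=(M-k)/n$. Hence $nQ_0=Q+M\deg+\text{const}$. We find the constant by evaluating on the vacuum, where $H$ and $Q$ vanish and the consecutive differences of exponents are $m_j$. This gives, on $L$,
$$H-PQP=P\mathcal CP+M\deg+\sum_{j<M}j(M-j)\,m_j .$$
So $H-PQP$ is triangular in the basis $P\theta_T$, with diagonal entries
$$\sum_j\big(Mj-j(M-j)\big)(\varepsilon_j(T)-m_j)=\sum_jj^2(\varepsilon_j(T)-m_j).$$
In the orthonormal basis $u_T$ it is triangular with the same diagonal. Since it is self-adjoint, it is diagonal in that basis.

**The case $n=2$.** Let $\psi(v)$ denote wedge multiplication by $v$. Consider the particle–hole automorphism
$$\psi(e_1z^a)\mapsto\psi(e_2z^{k-1-a})^*,\qquad\psi(e_2z^a)\mapsto-\psi(e_1z^{k-1-a})^*.$$
It preserves the span of the fermions annihilating $|k\rangle$, so it is implemented by a unitary operator fixing $|k\rangle$. This operator commutes with all $E_{12}(m)$ and $E_{21}(m)$, so it is the identity on $L$.

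It conjugates $Q$ to $-Q$, because it exchanges particles with holes and $(a+\frac{1-k}2)^2$ is invariant under $a\mapsto k-1-a$. Thus $PQP=0$. ∎

## 7. Two examples

Take $n=2$ and $\Lambda=\Lambda_0$. As in [TV1], identify the zero weight space of $L$ with the ring of symmetric functions, with $\langle p_\lambda,p_\lambda\rangle=2^{l(\lambda)}z_\lambda$.

A monomial of weight zero corresponds to a pair of partitions $(\alpha,\beta)$. The projection $P$ sends it to $\pm s_\alpha[p/2]\,s_\beta[-p/2]$, where the brackets mean that each $p_m$ is replaced by $\pm p_m/2$. The Weyl reflection acts by $p\mapsto-p$. We write only the initial part of a tableau, row by row.

**Degree 4.** The tableau $1246/3578$ has exponents $(0,-1,-1,-2,-2,-3,-3,-4)$. The vector $P\theta_T$ is proportional to the even part of $s_{1^4}[p/2]$, that is, to
$$p_1^4+12p_2^2+32p_1p_3.$$
This agrees with the table in [TV2].

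**Degree 5.** The tableaux $T=1234/56$ and $T'=1356/24$ have the same shape and degree, and both lie in $\mathcal T_3\setminus\mathcal T_2$. The conditions of [TV1] determine only the plane spanned by their images, which is the span of $s_{311}$ and $s_{32}+s_{221}$.

Here $T'\prec T$, and $T'$ has exponents $(0,0,-1,-1,-2,-3)$. The zero weight vector generated by $P\theta_{T'}$ is proportional to the odd part of $s_{1^3}[p/2]\,s_{1^2}[-p/2]$, that is, to
$$p_1^5-12p_1p_2^2+8p_1^2p_3.$$
This function is orthogonal to $s_{32}+s_{221}$. Up to normalization, $U$ therefore gives
$$T\mapsto s_{32}+s_{221},\qquad T'\mapsto 3s_{311}-s_{32}-s_{221}.$$
By Theorem C, these are eigenvectors of $H$ with eigenvalues $19$ and $25$.

## References

- [BS] P. Bouwknegt, K. Schoutens, *The $SU(n)_1$ WZW models: spinon decomposition and Yangian structure*, arXiv:hep-th/9607064.
- [DJKMO] E. Date, M. Jimbo, A. Kuniba, T. Miwa, M. Okado, *Paths, Maya diagrams and representations of $\widehat{\mathfrak{sl}}(r,\mathbb C)$*, Adv. Stud. Pure Math. 19 (1989).
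- [FL] G. Fourier, P. Littelmann, *Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions*, Adv. Math. 211 (2007).
- [GaS] A. Garsia, D. Stanton, *Group actions on Stanley–Reisner rings and invariants of permutation groups*, Adv. Math. 51 (1984).
- [GS] M. Greiter, D. Schuricht, *Many-spinon states and the secret significance of Young tableaux*, arXiv:0705.1467.
- [HHTBP] F. D. M. Haldane, Z. N. C. Ha, J. C. Talstra, D. Bernard, V. Pasquier, *Yangian symmetry of integrable quantum chains with long-range interactions and a new description of states in conformal field theory*, Phys. Rev. Lett. 69 (1992).
- [HLYZ] S. Hu, S. Li, D. Ye, Y. Zhou, *On the Hilbert space of the Chern–Simons matrix model, deformed double current algebra action, and the conformal limit*, arXiv:2409.12486.
- [JP] G. James, M. Peel, *Specht series for skew representations of symmetric groups*, J. Algebra 56 (1979).
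- [KKN] A. N. Kirillov, A. Kuniba, T. Nakanishi, *Skew Young diagram method in spectral decomposition of integrable lattice models*, arXiv:q-alg/9607027.
- [KLMW] V. Kreiman, V. Lakshmibai, P. Magyar, J. Weyman, *Standard bases for affine $SL(n)$-modules*, arXiv:math/0411017.
- [KR] V. Kac, A. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.
- [NY] A. Nakayashiki, Y. Yamada, *Kostka polynomials and energy functions in solvable lattice models*, arXiv:q-alg/9512027.
- [R] B. Ravinder, *Stability of the Chari–Loktev bases for local Weyl modules of $\mathfrak{sl}_{r+1}[t]$*, arXiv:1612.01484.
- [RRV] K. N. Raghavan, B. Ravinder, S. Viswanath, *Stability of the Chari–Pressley–Loktev bases for local Weyl modules of $\mathfrak{sl}_2[t]$*, arXiv:1407.0789.
- [SS] F. Sottile, B. Sturmfels, *A sagbi basis for the quantum Grassmannian*, J. Pure Appl. Algebra 158 (2001).
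- [T] R. Tange, *Highest weight vectors and transmutation*, arXiv:1502.04867.
- [TV1] N. Tsilevich, A. Vershik, *On a relation between the basic representation of the affine Lie algebra $\widehat{\mathfrak{sl}}_2$ and a Schur–Weyl representation of the infinite symmetric group*, arXiv:1403.1558.
- [TV2] N. Tsilevich, A. Vershik, *The serpentine representation of the infinite symmetric group and the basic representation of the affine Lie algebra $\widehat{\mathfrak{sl}}_2$*, arXiv:1411.4835.
- [U1] D. Uglov, *Symmetric functions and the Yangian decomposition of the Fock and basic modules of the affine Lie algebra $\widehat{\mathfrak{sl}}_N$*, arXiv:q-alg/9705010.
- [U2] D. Uglov, *Yangian actions on higher level irreducible integrable modules of affine $\mathfrak{gl}(N)$*, arXiv:math/9802048.
- [V] R. Venkatesh, *Fusion product structure of Demazure modules*, arXiv:1311.2224.
- [Z] A. Zelevinsky, *A generalization of the Littlewood–Richardson rule and the Robinson–Schensted–Knuth correspondence*, J. Algebra 69 (1981).
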